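# Chimeras in globally coupled oscillatory media: From amplitude clusters to attractors of arbitrarily high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex Ginzburg-Landau equation with nonlinear global coupling has stable amplitude clusters and attracting chimera states on a long interval. In the chimera states a front separates a synchronized domain from an incoherent one for all time. They exist for open sets of parameters and initial conditions, and their attractors have arbitrarily large dimension. We also derive the space-time correlation function of the incoherent domain.

> A uniform oscillatory medium can split into regions that oscillate with different amplitudes. Simulations show that one region may then lose its coherence while the other keeps it. A simulation cannot decide whether such a chimera state lasts forever.
>
> Here we follow the passage from clusters to chimeras analytically, with diffusion retained. Waves grow in the region of lower amplitude, and the phase boundary confines them. The global coupling damps each standing wave in proportion to its own intensity, so that many waves coexist. Their superposition is incoherent in space and time.

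## I. Introduction

Identical oscillators can divide into a synchronized and an incoherent part [1,2]. Such chimera states occur even under purely global coupling [3–5]. Schmidt and Krischer [6] simulated them in the modified complex Ginzburg-Landau equation (MCGLE), a model of silicon electrodissolution. Their type I chimeras develop from amplitude clusters when the domain of lower amplitude desynchronizes. They suggested that a persistent phase boundary should be part of the definition of a chimera, and argued that diffusion is dispensable for these states.

Later work on global coupling has mostly treated ensembles without diffusion, through Lyapunov spectra and cascades of cluster splittings [7–9]. Chimeras in diffusive media have also been found numerically under local coupling [10,11]. Mathematical existence results concern weak chimeras in finite networks [12] and nonlocally coupled phase oscillators [13]. To our knowledge, no published work proves that the MCGLE has an attracting chimera.

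In this Article we give such a proof and calculate the correlations of the state. We work near a degenerate Bogdanov-Takens point of the forced Stuart-Landau oscillator, whose bifurcations were studied in Ref. [14]. The secondary Hopf instability at amplitude $1/\sqrt2$ is known from Ref. [15]. We borrow ideas on fronts held by a conservation law [16], on fronts with critical essential spectrum [17], on the validity of amplitude equations [18], and on resonant averaging [19]. The versions needed here are proved below.

## II. CGLE with conserved mean-field oscillation

The MCGLE reads

$$\partial_tW=W+(1+ic_1)\partial_x^2W-(1+ic_2)|W|^2W-(1+i\nu)\langle W\rangle+(1+ic_2)\langle|W|^2W\rangle, \tag{1}$$

where $\langle\cdot\rangle$ is the spatial average. We impose no-flux conditions on $[-pL,(1-p)L]$. The number $p\in(0,1)$ only fixes the origin. For $z=We^{i\nu t}$,

$$z_t=Dz_{xx}+f(z)-\langle f(z)\rangle,\qquad D=1+ic_1,\qquad f(z)=(1+i\nu)z-(1+ic_2)|z|^2z. \tag{2}$$

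The mean $\langle z\rangle$ is conserved, and $\eta=|\langle z\rangle|$ is a parameter. The phase space consists of the continuous functions with this mean, with the supremum norm.

We regard $z$ as a vector in $\mathbb R^2$ and $D$ as a real matrix, and complexify when discussing spectra. The symbols $a$ and $C$ denote small and large positive constants that do not depend on $L$.

## III. Type I dynamics

### A. Amplitude clusters

The phase boundary is a standing front under a constant force $F$:

$$DZ''+f(Z)+F=0,\qquad Z(\pm\infty)=z_\pm .$$

Put $J_\pm=f'(z_\pm)$, $\mathcal L_0=D\partial_x^2+f'(Z)$ and

$$\chi(\lambda)=p(\lambda-J_-)^{-1}+(1-p)(\lambda-J_+)^{-1}.$$

**Lemma 1.** *Fix $c_1>0$ and $p$. For every small $\delta>0$ there is a $C^2$ family of parameters $(c_2,\nu,F)$ and exponentially converging fronts $Z_\mu$, with $|\mu|$ small, for which $J_-$ has eigenvalues $\mu\pm i\omega_\mu$. At $\mu=0$, writing $Z=Z_0$ and $\omega=\omega_0$,*

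$$c_2=1/\sqrt3+O(\delta),\quad \nu=O(\delta),\quad |z_-|=1/\sqrt2,\quad |z_+|=(1+\delta)/\sqrt2+O(\delta^2),$$

*and the following hold.*

*(a) For real $k$, all matrices $J_\pm-k^2D$ other than $J_-$ itself have their eigenvalues in $\operatorname{Re}\lambda<0$. So does $pJ_++(1-p)J_-$.*

*(b) For $\operatorname{Re}\lambda\ge0$, the only nonzero bounded solutions of $\mathcal L_0w=\lambda w$ on the line are the multiples of $Z'$, at $\lambda=0$. The adjoint null function $\psi$ can be normalized by $(\psi,Z')=\int\psi\cdot Z'\,dx=1$.*

*(c) The vector $m=\int\psi\,dx$ satisfies $m\cdot\chi(0)^{-1}(z_+-z_-)>0$.*

The proof is in Appendix 1. Now set

$$\varepsilon=1/(pL),\qquad \mu=\sigma\varepsilon^2,\qquad X=1+\varepsilon x,\qquad T=\varepsilon^2t.$$

The domain of lower amplitude is $0\le X\le1$, and $1_-$ is its indicator function. Let $Z^L$ be $Z_\mu$ with an exponentially small correction to meet the boundary conditions. We prescribe $\langle z\rangle=\langle Z^L\rangle$. Let $\mathbf e,\mathbf e^*$ be right and left eigenvectors of $J_-$ for $i\omega$, with $\mathbf e^*\mathbf e=1$.

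Oscillations of this domain obey

$$A_T=\sigma A+(1-i\alpha)A_{XX}-g|A|^2A-h\bar A\int_0^1A^2dX+\Lambda(T), \tag{3}$$

with $A_X(0)=A(1)=0$. The multiplier $\Lambda$ enforces $\int_0^1A\,dX=0$.

**Proposition 2.** *Fix $\delta$ and $\sigma$. There are constants $\alpha,s_0\in\mathbb R$ and $g,h\in\mathbb C$ with the following property. Take solutions of Eq. (2) with $L\to\infty$ and $\|z(0)-Z^L\|=O(\varepsilon)$. Suppose that $\mathbf e^*(z(0)-Z^L)/\varepsilon$ converges weakly-$*$ in $L^\infty(0,1)$. Suppose also that the mild solution $A$ of Eq. (3), starting from this limit minus its mean, is bounded up to time $T_1$. Then, uniformly on compact subsets of $0<T\le T_1$,*

$$z=\Psi(e^{i\omega_\mu t}A)+o(\varepsilon),\qquad \Psi(A)=Z^L+\varepsilon(A\mathbf e+\text{c.c.})1_-+\varepsilon s_0Z'\int_0^1|A|^2dX. \tag{4}$$

*With a suitable normalization of $\mathbf e$, as $\delta\to0$,*

$$\alpha\sim\frac{c_1}{\sqrt2\,\delta},\qquad g\to1+\frac{8\sqrt6}{9}i,\qquad h\to h_0,\qquad \operatorname{Re}h_0=\frac{5p(1+20p)}{9+96p^2}. \tag{5}$$

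The proof is in Appendices 2 and 3. Let $H$ be $-\partial_X^2$ with the constraints of Eq. (3). It is self-adjoint, with eigenvalues $k_j^2$ and orthonormal eigenfunctions

$$\varphi_j=\sqrt2\,\frac{\cos k_jX-\cos k_j}{\sin k_j},\qquad \tan k_j=k_j,\qquad 0<k_1<k_2<\cdots.$$

**Corollary 3.** *For $\sigma<k_1^2$ and large $L$, Eq. (2) has an exponentially stable amplitude cluster that is exponentially close to $Z^L$.*

*Proof.* The proof of Proposition 2 also applies with the nonlinear terms deleted. It shows that the linearized evolution about $Z^L$ is bounded on $0\le T\le T_1$, and has norm below $1/2$ at $T_1$ if $T_1$ is large. Its generator therefore has an inverse of norm $O(L^2)$. The residual of $Z^L$ is exponentially small, so the contraction principle gives a stationary solution nearby, and the decay estimate persists there. ∎

### B. Chimera states

At larger $\sigma$, the cluster is replaced by a chimera. This is our main result.

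**Theorem.** *Fix $c_1>0$, $4/5\le p<1$, an integer $n\ge1$ and a small $\beta>0$. For every sufficiently large $L$ there are parameters $(c_2,\nu,\eta)$ within $\beta$ of $(1/\sqrt3,0,1/\sqrt2)$ for which Eq. (2) has a compact attractor of topological dimension at least $n$. Every solution starting in an open neighborhood of it has the following properties for all times after a transient.*

*(i) **Two domains.** We have $|W|=1/\sqrt2+O(1/L)$ for $x\le-\beta L$, and $|W|=1/\sqrt2+\Delta+O(1/L)$ for $x\ge\beta L$. Here $\Delta>0$ is independent of $L$.*

*(ii) **Synchrony.** For $x,x'\ge\beta L$, we have $|W(x,t)-W(x',t)|\le e^{-aL}$.*

*(iii) **Incoherence.** Let $x,x'\in[-(p-\beta)L,-\beta L]$, and average over any sufficiently long time interval. The standard deviation of $|W(x,t)|$ is at least $a/L$. The correlation coefficient of $|W(x,t+t')|$ and $|W(x',t)|$ is within $\beta$ of*

$$\frac32\int_0^1(1-s^2)\cos\frac{s(x-x')}{l_c}\,\cos\Big[\Big(\omega_\mu+\frac{\alpha s^2}{l_c^2}\Big)t'\Big]ds \tag{6}$$

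*for $0\le t'\le l_c^2/(\alpha\beta)$. The correlation length satisfies $l_c\le L/n$.*

*These conclusions persist under small changes of $c_1,c_2,\nu,\eta$ and $L$.*

At equal times, Eq. (6) is $3(\sin y-y\cos y)/y^3$ with $y=(x-x')/l_c$. It also decays for $t'\gg l_c^2/\alpha$. Thus one domain is uniform up to an exponentially small error, while the other contains arbitrarily many correlation lengths. The next section proves the theorem.

## IV. Dynamics of the incoherent domain

### A. Mode competition

The frequencies $k_j^2$ have only trivial four-wave resonances. To see this, write

$$(j+\tfrac12)^2\pi^2=Y(k_j^2),\qquad Y(k^2)=(k+\operatorname{arccot}k)^2.$$

The derivative $Y'=1-(1-k\operatorname{arccot}k)/(1+k^2)$ increases strictly to 1. Hence $Y$ is strictly convex, and $2<Y(k^2)-k^2<2+k^{-2}$. Since $k_1^2>20$,

$$2<(j+\tfrac12)^2\pi^2-k_j^2<2.05. \tag{7}$$

Suppose $k_i^2+k_j^2=k_l^2+k_m^2$. The corresponding sums of values of $Y$ differ by a multiple of $2\pi^2$, and by Eq. (7) they differ by less than $0.1$. They are therefore equal, and strict convexity gives $\{i,j\}=\{l,m\}$.

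Write $A=\sum_jA_je^{i\alpha k_j^2T}\varphi_j$ and $I_j=|A_j|^2$. The resonant part of Eq. (3) is then

$$\dot A_j=A_j\Big[\sigma-k_j^2-g\sum_l(2-\delta_{jl})O_{jl}I_l-hI_j\Big],\qquad O_{jl}=\int_0^1\varphi_j^2\varphi_l^2\,dX, \tag{8}$$

where $g,h$ now take their limits (5). Appendix 4 evaluates $O_{jl}$. The result is $\dot I_j=-2I_j\,\partial\mathcal E/\partial I_j$, with

$$\mathcal E=\sum_j(k_j^2-\sigma)I_j+\Big(\sum_jI_j\Big)^2+\frac b2\sum_jI_j^2+\frac12I\cdot EI,\qquad b=\operatorname{Re}h_0-\frac12 .$$

The symmetric matrix $E$ satisfies

$$I\cdot EI\ge-0.46\,\|I\|_2^2\quad\text{if all } I_j\ge0,\qquad \Big(\sum_lE_{jl}^2\Big)^{1/2}\le C/j. \tag{9}$$

For $4/5\le p<1$, Eq. (5) gives $b\ge0.465$. Without the global term $h$ we would have $b=-1/2$, which favors concentration in a single mode.

Let $\mathcal V$ be the space with squared norm $\sum k_j^2|A_j|^2$. It embeds compactly in $C[0,1]$. The function $\mathcal E$ is coercive on $\mathcal V$, so solutions of Eq. (8) remain bounded.

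**Lemma 4.** *As $\delta\to0$, the function $e^{-i\alpha TH}A(T)$, with $A$ solving Eq. (3), converges in $\mathcal V$ to the solution of Eq. (8). The convergence is uniform for bounded times and bounded initial data.*

*Proof.* Let $N$ be the cubic part of Eq. (3), with its mean removed. The transformed equation is

$$\dot B=(\sigma-H)B+N_{\alpha T}(B),\qquad N_\theta(B)=e^{-i\theta H}N(e^{i\theta H}B).$$

The maps $N_\theta:\mathcal V\to L^2$ are uniformly Lipschitz on bounded sets, and $\|e^{-TH}\|_{L^2\to\mathcal V}\le CT^{-1/2}$. For a finite sum of modes, the $\theta$-average of $N_\theta$ converges in $L^2$ to the resonant terms. By density this holds uniformly on compact subsets of $\mathcal V$.

Insert a solution of Eq. (8) into the Duhamel formula for $B$. The interval $[0,T_0]$ contributes $O(\sqrt{T_0})$ to the defect. After $T_0$ these solutions are equicontinuous with values in a compact set. Approximating them by step functions shows that the rest of the defect tends to zero. The singular Gronwall inequality [20] completes the proof. ∎

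### B. Spectrum of the attracting state

Let $\Gamma\subset\mathcal V$ be the set of minimizers of $\mathcal E$. All nonlinear damping coefficients in Eq. (8) are nonnegative. Thus modes with $k_j^2>\sigma$ decay exponentially, and deleting them lowers $\mathcal E$ by at least $\sum(k_j^2-\sigma)I_j$, summed over those modes. It follows that $\Gamma$ is compact and nonempty, and that the sets

$$\mathcal N_\gamma=\{\mathcal E<\min\mathcal E+\gamma\}$$

shrink to $\Gamma$ as $\gamma\to0$.

Stationary intensities have finitely many possible supports. On each support the quadratic function $\mathcal E$ has at most one critical value. By LaSalle's principle and compactness, $\Gamma$ therefore attracts $\overline{\mathcal N_\gamma}$ uniformly when $\gamma$ is small.

Let $\sigma>k_1^2$. At a point of $\Gamma$ put $\kappa^2=\sigma-2\sum I_j$. The conditions for a minimum are

$$bI_j=\big(\kappa^2-k_j^2-(EI)_j\big)_+ . \tag{10}$$

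Multiplying by $I_j$, summing, and using Eq. (9) gives

$$0.005\,\|I\|_2^2\le\sum_j(\kappa^2-k_j^2)I_j .$$

Hence $\kappa^2>0$ and $\|I\|_2\le C\kappa^{5/2}$, so that $|(EI)_j|\le C\kappa^{5/2}/j$. By Eq. (10), only modes with $j\le C\kappa$ are active, and $\kappa\to\infty$ as $\sigma\to\infty$. In this limit

$$\sum_j\big|bI_j-(\kappa^2-k_j^2)_+\big|\le C\kappa^{5/2}\log\kappa,\qquad \sum_jI_j\sim\frac{2\kappa^3}{3\pi b}. \tag{11}$$

Thus $\kappa\sim(3\pi b\sigma/4)^{1/3}$ uniformly on $\Gamma$. From now on $\kappa$ denotes this last quantity, which changes the error in Eq. (11) to $o(\kappa^3)$. For large $\sigma$, Eq. (10) shows that every mode with $\kappa/4\le k_j\le\kappa/2$ is active everywhere on $\Gamma$.

We have $k_j=(j+\frac12)\pi+O(1/j)$ and

$$\varphi_j(X)\varphi_j(X')=\cos k_j(X-X')+\cos k_j(X+X')+O(1/j).$$

For $X,X'\in[\beta,1-\beta]$ and $0\le\tau\le1/\beta$, it follows that, uniformly as $\sigma\to\infty$,

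$$\frac{\sum_jI_j\varphi_j(X)\varphi_j(X')e^{i\tau k_j^2/\kappa^2}}{\sum_jI_j}=\frac32\int_0^1(1-s^2)\cos[s\kappa(X-X')]\,e^{i\tau s^2}ds+o(1). \tag{12}$$

Indeed, Eq. (11) lets us replace $I_j$ by the parabola. Summation by parts bounds the terms containing $X+X'$ by $C/\kappa$. The remaining terms form a Riemann sum when $\kappa|X-X'|$ is bounded. Otherwise they and the integral are both $O(1/(\kappa|X-X'|))$.

### C. Return to the medium

We choose the constants in the following order.

1. Take $\sigma$ so large that $\kappa\ge n$, that $n$ fixed modes are active throughout $\Gamma$, and that the error in Eq. (12) is small compared with $\beta$.
2. Take $\gamma$ so small that these properties hold on $\overline{\mathcal N_\gamma}$ and that $\Gamma$ attracts this set.
3. Take $T_1$ such that Eq. (8) maps $\overline{\mathcal N_\gamma}$ into $\mathcal N_{\gamma/4}$ for $T\ge T_1$.
4. Take $\delta$ small. By Lemma 4, Eq. (3) then maps $\overline{\mathcal N_\gamma}$ into $\mathcal N_{\gamma/2}$ for $T_1\le T\le3T_1$.
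5. Take $\gamma'$ so small that initial data within $O(\gamma')$ of $\overline{\mathcal N_\gamma}$ in $L^\infty$ are mapped into $\mathcal N_\gamma$ at those times. This is possible by continuous dependence and smoothing.

*Attraction.* Let $\mathcal U$ be the open, nonempty set of states within $\gamma'\varepsilon$ of $\Psi(\mathcal N_\gamma)$. For $T_1\le T\le3T_1$, every solution starting in $\mathcal U$ satisfies Eq. (4), with one of the solutions $A$ from step 5 and a uniform error $o(\varepsilon)$. Otherwise a sequence of counterexamples would have a weakly-$*$ convergent subsequence of initial amplitudes, contradicting Proposition 2.

The set $\mathcal N_\gamma$ is invariant under phase rotations. For large $L$, these solutions therefore lie within $\gamma'\varepsilon/2$ of $\Psi(\mathcal N_\gamma)$, and by iteration they do so for all $T\ge T_1$. By parabolic compactness, the $\omega$-limit set $\mathcal A$ of $\mathcal U$ is a compact attractor inside $\mathcal U$. Equation (4) gives (i).

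*Synchrony.* On $x\ge\beta L/2$, the function $V=z_x$ obeys $V_t=DV_{xx}+(J_++O(\varepsilon))V$ and vanishes at the right end. Both $V$ and $V_x$ are bounded for $t\ge1$. By Lemma 1(a) and a shift of the Fourier contour, the kernel of $e^{t(D\partial_x^2+J_+)}$ is bounded by $Ct^{-1/2}e^{-2a(t+|x|)}$.

Cut $V$ off near $x=\beta L/2$ and reflect it oddly at the right end. In Duhamel's formula with an exponential weight, the $O(\varepsilon)$ term can be absorbed. This gives $|V|\le C(e^{-at}+e^{-a(x-\beta L/2)})$. Integration in $x$ proves (ii), with a smaller $a$.

*Incoherence.* In the region considered in (iii), Eq. (4) gives

$$|W|-|z_-|=2\varepsilon\operatorname{Re}(c_0Ae^{i\omega_\mu t})+o(\varepsilon),\qquad c_0=z_-\cdot\mathbf e/|z_-| .$$

Here $c_0\ne0$, because the real and imaginary parts of $\mathbf e$ are independent.

Average over $T_1\le T\le2T_1$, with lag $t'=\tau/(\alpha\kappa^2\varepsilon^2)$. Terms containing $e^{\pm i\omega_\mu t}$ or $e^{\pm2i\omega_\mu t}$ vanish as $L\to\infty$. By Lemma 4, products of different modes average to a quantity that vanishes with $\delta$ and $\gamma'$. The lag in $T$ also vanishes with $\delta$. Up to these errors, the covariance is

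$$2\varepsilon^2|c_0|^2\operatorname{Re}\Big[e^{i\omega_\mu t'}\sum_j\bar I_j\varphi_j(X)\varphi_j(X')e^{i\tau k_j^2/\kappa^2}\Big],$$

where $\bar I_j$ are time-averaged intensities from $\overline{\mathcal N_\gamma}$. The same estimate holds on every later window. Equation (12) now gives (iii), with $l_c=pL/\kappa$.

*Dimension.* The arguments of $\int_0^1\varphi_j\,\mathbf e^*(z-Z^L)\,dX$, for the $n$ chosen modes, define a continuous map $\Theta:\mathcal U\to\mathbb T^n$. Varying these phases at one point of $\Gamma$ gives a torus in $\mathcal U$. Equation (8) rotates the phases rigidly. Hence the map from initial phases to $\Theta$ at time $T_1$ is close to a translation and has degree one.

By homotopy it has degree one at all later times, when the image of the torus lies in any prescribed neighborhood of $\mathcal A$. Continuity of Čech cohomology gives $\check H^n(\mathcal A)\ne0$, so $\dim\mathcal A\ge n$.

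Finally, the finite-time estimates used above hold with strict margins, so they survive small changes of the parameters. ∎

## V. Role of diffusion

Diffusion enters these states in three ways.

First, it selects the domain sizes. A standing front fixes $|F|$, and $p$ then follows from $\eta=|pz_-+(1-p)z_+|+O(1/L)$. A displaced front returns at a rate of order $1/L$ (Appendix 2). Without diffusion, invertibility of $\chi(0)$ gives two-cluster states for a whole interval of $p$ at fixed parameters.

Second, the front cancels the feedback of the mean intensity on the growth rate. This is why Eq. (3) has no term $A\int|A|^2dX$.

Third, the incoherence is produced by dispersion. The term $-i\alpha A_{XX}$ dominates Eq. (3) and sets the correlation time $l_c^2/\alpha$. The qualitative agreement between medium and ensemble observed in Ref. [6] therefore does not mean that diffusion is a small correction in every chimera of this type.

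## VI. Conclusions

The MCGLE has stable amplitude clusters and, along the same family of fronts, attracting chimera states with a permanent phase boundary. This holds for every $c_1>0$, including the value $0.2$ used in Ref. [6]. The incoherent domain has a parabolic mode spectrum and the correlation function (6).

The theorem concerns one space dimension and the vicinity of onset, where the fluctuations are of order $1/L$. Incoherence here means decay of correlations over the stated ranges, and we do not claim a positive Lyapunov exponent. The strongly turbulent states at the simulated parameters of Ref. [6], and type II chimeras, are not covered.

## Appendix

Auxiliary symbols are local to each part.

### 1. Existence and stability of the front

*Scaling.* In the original complex notation, put

$$z=\frac{1+e^{i\pi/3}(q_1+iq_2)}{\sqrt2},\qquad c_2=\frac{1-4\delta}{\sqrt3},\qquad \nu=-\sqrt3\,\delta-\frac{(5+\vartheta)\delta^2}{2\sqrt3}.$$

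The matrix $D$ is unchanged. For $q_1=O(\delta)$ and $q_2=O(\delta^2)$, the vector field $f(z)-f(1/\sqrt2)$ has the $q$-components

$$\sqrt3f_1=2q_2+\sqrt3\delta q_1-\sqrt3q_1^2+O(\delta^3),$$

$$\sqrt3f_2=-\tfrac12(5+\vartheta)\delta^2q_1-\sqrt3\delta q_2+3\delta q_1^2-\tfrac12q_1^3+O(\delta^4).$$

Set $q_1=\delta u$, $2q_2+\sqrt3\delta q_1=\delta^2v$, $\tau=\delta t/\sqrt3$ and $\xi=\delta x/(2\sqrt3c_1)^{1/2}$. With a scaled force $(0,\hat F)$, and up to terms $O(\delta)$,

$$u_\tau=v-\sqrt3u^2,\qquad v_\tau=u_{\xi\xi}-u(u-1)(u-2)-\vartheta u+\hat F. \tag{13}$$

At $\delta=0$ and $q=0$, the Jacobian $J_0$ has the single nonzero entry $(J_0)_{12}=2/\sqrt3$. Thus

$$\operatorname{tr}(J_0-k^2D)=-2k^2,\qquad \det(J_0-k^2D)=2c_1k^2/\sqrt3+(1+c_1^2)k^4. \tag{14}$$

*Existence.* By Eq. (14), the stationary equation has a double zero spatial eigenvalue and a real nonzero pair. On its two-dimensional center manifold, $v=\sqrt3u^2+O(\delta)$ and

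$$u_{\xi\xi}=u(u-1)(u-2)+\vartheta u-\hat F+O(\delta).$$

At $\delta=\vartheta=\hat F=0$ this has the front $u_0=1+\tanh(\xi/\sqrt2)$. The Melnikov integral for $\hat F$ is $\int u_0'\,d\xi=2$, so the front persists for $\hat F=\hat F(\vartheta,\delta)$.

At $\delta=0$ we have $\hat F=\vartheta$ and $u_\pm=1\pm\sqrt{1-\vartheta}$. The scaled trace of $J_-$ is $-2\sqrt3u_-+O(\delta)$. It has a simple zero at some $\vartheta=O(\delta)$, so $\mu$ can replace $\vartheta$ as parameter. Since $\operatorname{tr}f'=2-4|z|^2$, this zero has $|z_-|=1/\sqrt2$.

At $\mu=0$ the scaled matrices satisfy

$$J_-\to\begin{pmatrix}0&1\\-2&0\end{pmatrix},\qquad J_+\to\begin{pmatrix}-4\sqrt3&1\\-2&0\end{pmatrix}. \tag{15}$$

Replacing $J_0$ by $J_\pm$ in Eq. (14) adds $\operatorname{tr}J_\pm\le0$ to the trace and $\det J_\pm+O(\delta)k^2$ to the determinant. Together with Eq. (15), this proves (a).

*Reduction of the eigenvalue problem.* Consider nonzero bounded solutions with $\operatorname{Re}\lambda\ge0$ along a sequence $\delta\to0$. Since $f'(Z)=J_0+O(\delta)$, Eq. (14) and a Neumann series force $\lambda\to0$.

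The equation is $w_{xx}=Mw$, with $M=D^{-1}(\lambda-f'(Z))$. One eigenvalue of $M$ is small, and the other is close to a positive constant. The diagonalizing matrix has first and second $x$-derivatives $O(\delta^2e^{-|\xi|})$ and $O(\delta^3e^{-|\xi|})$. Let $y$ be the slow component and put $N=\|y\|+\|y_\xi\|$. The fast component and its $x$-derivative are $O(\delta^3e^{-|\xi|})N$, and

$$y_{\xi\xi}=k(\xi)^2y+O(\delta e^{-|\xi|})N,\qquad k^2=\theta\,(\hat\lambda^2+\gamma_\delta\hat\lambda+V_\delta),\qquad \hat\lambda=\sqrt3\lambda/\delta .$$

The formula for $k^2$ comes from dividing $\det M$ by the fast eigenvalue. Here $\theta\to1$ and $\theta_\xi=O(\delta e^{-|\xi|})$. Also $\gamma_\delta\to\gamma=2\sqrt3u_0>0$ and $V_\delta\to V=3u_0^2-6u_0+2$. By (a), the limits $k_\pm$ at $\pm\infty$ can be taken with positive real part, except that $k_-=0$ at $\lambda=\pm i\omega$.

*Unbounded $\hat\lambda$.* Continuation from real $\lambda$ shows that both $k_\pm$ belong to the branch $k\sim\hat\lambda$. We have $k_\xi=O(e^{-|\xi|})$, so $|\exp(-\int_\xi^{\xi'}k)|\le C$ for $\xi\le\xi'$. The functions $y^\pm=y\pm y_\xi/k$ obey

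$$y^\pm_\xi=\pm ky^\pm+o(1)e^{-|\xi|}(\|y^+\|+\|y^-\|).$$

Integrating from $\pm\infty$ gives $y^\pm=0$, a contradiction.

*Bounded $\hat\lambda$.* Normalize $N=1$. Integration from the ends gives $y_\xi\pm k_\pm y=O(e^{-|\xi|})$ on the two half-lines. Hence $|y(\xi)|\le|y(\xi_0)|+Ce^{-|\xi_0|}$ whenever $\xi$ lies beyond $\xi_0$. A subsequence therefore converges to a nonzero solution of

$$y_{\xi\xi}=(\hat\lambda^2+\gamma\hat\lambda+V)y$$

with the same end conditions. If $\operatorname{Re}\hat\lambda>0$, this solution decays, and

$$\hat\lambda\int|y|^2+\int\gamma|y|^2+\hat\lambda^{-1}\int(|y_\xi|^2+V|y|^2)=0.$$

The last integral is nonnegative, because $u_0'>0$ is a null function of $-\partial_\xi^2+V$. Taking real parts gives a contradiction.

If $\hat\lambda=i\Omega\ne0$, multiply by $\bar y$, integrate over $(\xi_0,\infty)$ and take imaginary parts:

$$\Omega\int_{\xi_0}^\infty\gamma|y|^2+\operatorname{Im}k_-\,|y(\xi_0)|^2\to0\qquad(\xi_0\to-\infty).$$

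By continuation from $\operatorname{Re}\hat\lambda>0$, the root $k_-=(\hat\lambda^2+2)^{1/2}$ has $\Omega\operatorname{Im}k_-\ge0$. This is again a contradiction.

Thus $\hat\lambda\to0$, and the scaled eigenfunction tends to a nonzero multiple of $(u_0',\gamma u_0')$. The kernel is one-dimensional, since otherwise we could impose $y(0)=0$. The adjoint equation is $(D^{\mathsf T}\psi)_{xx}=M^{\mathsf T}D^{\mathsf T}\psi$ at $\lambda=0$. The same reduction shows that the scaled $\psi$ tends to a multiple of $(0,u_0')$, with uniform exponential decay.

The pairing of the two limits is a nonzero multiple of $\int\gamma u_0'^2>0$. Hence $(\psi,Z')\ne0$. An eigenfunction with $\lambda\neq0$ would be orthogonal to $\psi$, which is impossible. This proves (b).

In scaled variables, $m$ is a positive multiple of $(0,1)+o(1)$. By Eq. (15), the first row of $\chi(0)$ tends to $(0,1/2)$, while $u_+-u_-\to2$. The second component of $\chi(0)^{-1}(z_+-z_-)$ therefore tends to 4, which proves (c). ∎

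### 2. Linear estimates on the interval

Fix $\delta$, and let $\mathcal Lw=\mathcal L_0w-\langle\mathcal L_0w\rangle$ on functions of mean zero. Its resolvent is $R(\lambda)r=G(\lambda)(r+\phi)$. Here $G=(\lambda-\mathcal L_0)^{-1}$, and the constant $\phi$ makes the mean vanish. Functions of $\mathcal L$ or $H$ are understood to remove the mean of their argument first. We take $\|r\|\le1$.

We work in $\Sigma=\{\operatorname{Re}\lambda\ge-a\min_\pm|\lambda\mp i\omega|\}$. For large $|\lambda|$ we have $\|R\|\le C/|\lambda|$, since $\mathcal L$ is a bounded perturbation of $D\partial_x^2$. The identity

$$\chi=(\lambda-J_-)^{-1}[\lambda-pJ_+-(1-p)J_-](\lambda-J_+)^{-1}$$

shows that $\chi$ is invertible on $\Sigma\setminus\{\pm i\omega\}$ and that $\det\chi$ has simple poles at $\pm i\omega$.

The critical eigenvalue of $J_--k^2D$ is $i\omega-dk^2+O(k^4)$, with $d=\mathbf e^*D\mathbf e$. The trace and determinant give $d=1-i\alpha$ with $\alpha\sim c_1/(\sqrt3\omega)$. Since $\omega\sim\sqrt{2/3}\,\delta$, this is the first relation in Eq. (5).

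*Localized sources.* Let $|r|\le e^{-a|x|}$. Away from $0$ and $\pm i\omega$, Lemma 1 gives a solution of $(\lambda-\mathcal L_0)w=r$ on the line of size $O(e^{-a|x|})$.

Near $i\omega$, let $k^2\sim(\lambda-i\omega)/d$ be the small eigenvalue of $D^{-1}(\lambda-J_-)$, with eigenvector $\mathbf e_\lambda=\mathbf e+O(k^2)$. In $\Sigma$ we have $\operatorname{Re}k\ge a|k|$. We allow an extra term $c\,\mathbf e_\lambda e^{kx}$, cut off to $x<0$. On the exponentially weighted space the operator has Fredholm index $-1$, and the unknown $c$ raises the index to zero. It is injective at $k=0$ by Lemma 1(b), and hence uniformly invertible for small $k$.

On the interval, replace $e^{kx}$ by $\cosh k(x+1/\varepsilon)/\cosh(k/\varepsilon)$. The difference is $O(|kx|)$, so it causes a localized defect of size $O(k)$. The remaining mismatch at the ends is exponentially small and is removed by solutions of the constant-coefficient equations. A Neumann series now gives a uniformly bounded solution of the same form, with a smaller $a$.

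*General sources.* Let $G^0$ be the resolvent of $D\partial_x^2+J_\pm$ on the two subintervals, with a Dirichlet condition at $x=0$. Cutting $G^0r$ off near zero leaves a localized defect of size $C(1+\|(G^0r)_x\|)$, which the previous step removes. Away from $0$ and $\pm i\omega$ we have $\langle G^0\phi\rangle=(\chi+O(\varepsilon))\phi$, and therefore

$$R(\lambda)r=G^0(r+\phi_\lambda(r))+O(e^{-a|x|}+\varepsilon),\qquad \phi_\lambda(r)=-\chi(\lambda)^{-1}\langle G^0r\rangle. \tag{16}$$

Near $i\omega$, put $\varkappa=|k|+\varepsilon$. Let $S=(\lambda-i\omega-d\partial_x^2)^{-1}$ on the left subinterval, with the same boundary conditions as $G^0$. Its Green function gives $\|S\|\le C\varkappa^{-2}$ and $\|\partial_xS\|\le C\varkappa^{-1}$. The construction above then yields

$$Gr=\mathbf e\,1_-S\mathbf e^*r+O(\varkappa^{-1}),\qquad G\bar{\mathbf e}=O(1),$$

$$\langle\bar{\mathbf e}^*Gr\rangle=O(1),\qquad \langle\bar{\mathbf e}^*G\bar{\mathbf e}\rangle=\bar{\mathbf e}^*\chi\bar{\mathbf e}+O(\varkappa).$$

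The entry $\bar{\mathbf e}^*\chi\bar{\mathbf e}$ is nonzero at $i\omega$, because $\det\chi$ has a pole there. Moreover, with $y=\varepsilon^{-1}\sqrt{(\lambda-i\omega)/d}$,

$$\Big|\int_0^1S1\,dX\Big|=\Big|\frac{1-y^{-1}\tanh y}{\lambda-i\omega}\Big|\ge a\varkappa^{-2},$$

since $\tanh y=y$ has only imaginary roots. The two equations $\langle G(r+\phi)\rangle=0$ thus give $\phi=O(1)$ and $\mathbf e^*\phi=-\int S\mathbf e^*r/\int S1+O(\varkappa)$. Consequently,

$$R(\lambda)r=\mathbf e\,1_-(\lambda-i\omega+d\varepsilon^2H)^{-1}\mathbf e^*r+O(\varkappa^{-1}). \tag{17}$$

*The front mode.* On a small circle around zero, $G$ equals $Z'(\psi,\cdot)/\lambda$ plus a function analytic in the disc, up to an exponentially small error. Integrating $R$ around this circle shows that the spectral projection is within $O(\varepsilon)$ of $Z'[(\psi,r)+m\cdot\phi_0(r)]$. It therefore has rank one:

$$\Pi r=\zeta\,\ell(r),\qquad \zeta=Z'+O(\varepsilon),\qquad \ell(r)=(\psi,r)+m\cdot\phi_0(r)+O(\varepsilon).$$

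Write the eigenvalue equation as $(\lambda_0-\mathcal L_0)\zeta=\phi_*$, with $\phi_*$ constant. Testing it far from the front gives $\phi_*=O(\varepsilon)$. Pairing it with $\psi$, and then solving it on each subinterval, gives

$$\lambda_0=m\cdot\phi_*+O(\varepsilon^2),\qquad \zeta=Z'-J_\pm^{-1}\phi_*+O(\varepsilon e^{-a|x|}+\varepsilon^2). \tag{18}$$

The condition $\langle\zeta\rangle=0$ reads $\chi(0)\phi_*=-(z_+-z_-)/L+O(\varepsilon^2)$. By Lemma 1(c), $\lambda_0/\varepsilon$ has a negative limit.

The reduced resolvent $R'=R(1-\Pi)$ also satisfies Eq. (16). By Cauchy's formula, this includes $\lambda=0$.

*The semigroup.* Put $P=(\mathcal L^2+\omega^2)(\mathcal L-1)^{-2}$. Integrating along $\partial\Sigma$ and using Eq. (17), we obtain for real $r$

$$e^{t\mathcal L}(1-\Pi)r=\big(e^{i\omega t}\mathbf e\,e^{-dTH}\mathbf e^*r+\text{c.c.}\big)1_-+O((1+t)^{-1/2}), \tag{19}$$

$$\|Pe^{t\mathcal L}(1-\Pi)\|\le C(1+t)^{-1},\qquad \|e^{-a|x|}e^{t\mathcal L}(1-\Pi)\|\le C(1+t)^{-1/2}. \tag{20}$$

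The last bound uses the Dirichlet condition and $\|\partial_Xe^{-dTH}\|\le CT^{-1/2}$, which follows from the bounds on $S$.

### 3. Validity of the amplitude equation

For $w=z-Z^L=O(\varepsilon)$, up to a spatial constant,

$$w_t=\mathcal Lw+\mu J_1(x)w+Q(w,w)+K(w,w,w)+O(\varepsilon^4).$$

Here $Q=f''(Z)/2$, $K=f'''/6$, and $J_1$ is the $\mu$-derivative of the Jacobian along the family of fronts.

*Normal form.* Let $P_\pm=c_\pm(\mathcal L\pm i\omega)(\mathcal L-1)^{-2}$, with $c_\pm$ chosen so that the symbol is 1 at $\pm i\omega$. For $v_\pm=P_\pm v$,

$$v=v_++v_-+Pv,\qquad \mathcal Lv_\pm=\pm i\omega v_\pm+c_\pm Pv.$$

Define the symmetric bilinear map $B$ by

$$B(v,v)=[R'(2i\omega)Q(v_+,v_+)+\text{c.c.}]+2R'(0)Q(v_+,v_-).$$

Then $2B(v,\mathcal Lv)-\mathcal LB(v,v)=(1-\Pi)Q(v,v)+O(\|v\|\,\|Pv\|)$. We make the near-identity substitution

$$w=v+B(v,v)+s\zeta+s^2R'(0)Q(\zeta,\zeta),\qquad \Pi v=0.$$

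Assume for now that $\|v\|\le M_1\varepsilon$ and $|s|\le M_2\varepsilon$. Then $s_t=O(\varepsilon^2)$. In the equation $v_t=\mathcal Lv+r$, the only quadratic terms left are $2sQ(v,\zeta)$ and those containing $Pv$. Hence

$$\|r\|\le C(\varepsilon^3+\varepsilon N),\qquad N=\|Pv\|+\|e^{-a|x|}v\|.$$

Equation (20) gives

$$N(t)\le C\varepsilon(1+t)^{-1/2}+C\int_0^t(1+t-t')^{-1/2}(\varepsilon^3+\varepsilon N)\,dt'.$$

For $T\le T_1$, the singular Gronwall inequality yields

$$N\le C\varepsilon(1+t)^{-1/2},\qquad \|r\|\le C\varepsilon^2(1+t)^{-1/2}. \tag{21}$$

The first bound in Eq. (20) then gives $Pv=O(\varepsilon^3|\log\varepsilon|)$ for $T\ge T_0>0$.

By Eqs. (19) and (21),

$$v=\varepsilon(A^\varepsilon e^{i\omega t}\mathbf e+\text{c.c.})1_-+O(\varepsilon(1+t)^{-1/2}).$$

Here $A^\varepsilon$ is the mild solution of $A^\varepsilon_T=-dHA^\varepsilon+\varepsilon^{-3}e^{-i\omega t}\mathbf e^*r$ starting from $\mathbf e^*v(0)/\varepsilon$. The forcing is $O(T^{-1/2})$. Thus $A^\varepsilon$ is bounded, and it is equicontinuous for $T\ge T_0$.

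Let $A$ be a subsequential limit. It has mean zero and vanishes at $X=1$. Approximating it by smooth functions supported away from the front gives approximate eigenfunctions of $\mathcal L$ for $i\omega$. Hence $v_+=\varepsilon Ae^{i\omega t}\mathbf e1_-+o(\varepsilon)$.

*Front position.* Since $\mathcal L_0Z''=-2Q(Z',Z')$, we have $\ell(Q(\zeta,\zeta))=O(\varepsilon)$. Therefore

$$s_t=\lambda_0s+\ell(Q(v,v))+O(\varepsilon^2(1+t)^{-1/2}).$$

This gives $|s|\le|s(0)|+C_0M_1^2\varepsilon+O(\varepsilon^{3/2})$, with $C_0$ independent of $M_1,M_2$. The memory time is $O(1/\varepsilon)$. On this time scale $A$ is asymptotically constant, and the second harmonics average out. With $r_0=2|A|^2Q(\mathbf e,\bar{\mathbf e})1_-$, we obtain for $T\ge T_0$

$$\lambda_0s=-\varepsilon^2m\cdot\phi_0(r_0)+o(\varepsilon^2). \tag{22}$$

We used $(\psi,r_0)\to0$, which holds because $A(1)=0$. Equation (22) has the form $s=\varepsilon s_0\int|A|^2dX+o(\varepsilon)$.

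*The limit equation.* For $x\le-\sqrt L$ and $T\ge T_0$, Eqs. (16), (18) and (21) give, up to a constant,

$$r=\mu J_1v+2Q(v,B(v,v)+s\zeta)+K(v,v,v)+o(\varepsilon^3).$$

In this region $G^0$ acts on slowly varying functions as $(\lambda-J_-)^{-1}+o(1)$. The nonoscillating part of $B(v,v)+s\zeta$ is therefore $-J_-^{-1}(\varepsilon^2r_0+\phi)+o(\varepsilon^2)$, where $\phi=\varepsilon^2\phi_0(r_0)+s\phi_*$. By Eqs. (18) and (22), $m\cdot\phi=o(\varepsilon^2)$.

Let $\perp$ denote rotation by $\pi/2$. Rotating the front equation gives $\mathcal L_0Z^\perp+F^\perp=0$, so $m\cdot F^\perp=0$. Since $F=-f(z_-)\ne0$, the force $\phi$ is parallel to $F^\perp$ up to $o(\varepsilon^2)$. Its response is along $z_-^\perp$. Rotation does not change the eigenvalues of $J_-$, so $\mathbf e^*Q(\mathbf e,z_-^\perp)=0$, and $\phi$ makes no resonant contribution.

We now pass to the limit in Duhamel's formula in $L^2(0,1)$. Equation (21) supplies the domination, and the Riemann-Lebesgue lemma removes the nonresonant terms. The linear term is $\sigma(1+i\partial_\mu\omega_\mu)A$, whose imaginary part is absorbed by using the carrier frequency $\omega_\mu$. The cubic terms are

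$$\mathbf e^*\big[2Q(A\mathbf e,w_0)+2Q(\bar A\bar{\mathbf e},w_2)+3|A|^2A\,K(\mathbf e,\mathbf e,\bar{\mathbf e})\big], \tag{23}$$

where

$$w_0=-J_-^{-1}r_0,\qquad w_2=(2i\omega-J_-)^{-1}[A^2Q(\mathbf e,\mathbf e)+F_2],$$

$$\chi(2i\omega)F_2=-p(2i\omega-J_-)^{-1}Q(\mathbf e,\mathbf e)\int_0^1A^2dX.$$

This is Eq. (3). Its bounded mild solution is unique, so the whole sequence converges.

*Closing the bounds.* For $T\le T_0$, Eq. (21) gives $\|v\|\le C_0\|w(0)\|+C\varepsilon\sqrt{T_0}$. At later times, convergence gives $\|v\|\le C_0\varepsilon\sup|A|+o(\varepsilon)$. Choose $M_1$ large, then $M_2$ large, then $T_0$ small. For large $L$, neither assumed bound can be reached before $T_1$. This proves Eq. (4).

*Coefficients.* Expression (23) is continuous in $\delta$ in the scaled variables, so its limit can be calculated from Eq. (13). Take $\mathbf e=(1,i\sqrt2)$. The $u$-component of $w_0$ is $3|A|^2$. The second harmonics of $u$ in the two domains are

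$$u_2^-=\frac{(2\sqrt6i-3)A^2-\tilde F}{6},\qquad u_2^+=\frac{\tilde F}{8\sqrt6i-6},$$

where $\tilde F=2\sqrt2i(F_2)_1+(F_2)_2$. The constraint $p\int u_2^-dX+(1-p)u_2^+=0$ gives

$$\tilde F=\theta\,(2\sqrt6i-3)\int_0^1A^2dX,\qquad \theta=\frac{p(3-4\sqrt6i)}{3-4\sqrt6ip}.$$

Expression (23) equals

$$-\frac{(2\sqrt6i-6)(3|A|^2A+u_2^-\bar A)+3|A|^2A}{2\sqrt2i}.$$

Hence $g=\frac{3\sqrt3}2+4\sqrt2i$ and $h=\theta\big(\frac{3\sqrt3}2-\frac i{2\sqrt2}\big)$ in scaled units. Returning to the time $t$ and rescaling $\mathbf e$ multiply both by the same positive factor. Normalizing $\operatorname{Re}g=1$ gives Eq. (5). ∎

### 4. The mode-coupling matrix

Put $U_j=\cos(k_jX)/\cos k_j-1$ and $V_j=\cos(2k_jX)/\cos^2k_j-1$. Both have mean zero, and $\varphi_j^2=1+(V_j-4U_j)/k_j^2$. Using $\tan k_j=k_j$, one finds

$$\int U_jU_l=\frac{k_j^2}2\delta_{jl},\qquad \int V_jV_l=\frac{k_j^2+k_j^4}2\delta_{jl},\qquad \int V_jU_l=\frac{k_j^2k_l^2}{4k_j^2-k_l^2}.$$

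It follows that $O_{jj}=\frac32+E_{jj}$ and, for $j\ne l$, $2O_{jl}=2+E_{jl}$, where

$$E_{jj}=\frac{35}{6k_j^2},\qquad E_{jl}=-\frac8{4k_j^2-k_l^2}-\frac8{4k_l^2-k_j^2}.$$

Equation (7) gives $|4k_j^2-k_l^2|\ge a(j+l)(1+|2j-l|)$, which proves the second bound in Eq. (9).

An off-diagonal entry is negative only if $j/2\le l\le2j$. In that range,

$$4k_j^2-k_l^2\ge\pi^2[(2j+1)^2-(l+\tfrac12)^2]-6.2 .$$

This gives the following upper bounds.

| $j,l$ | 1,2 | 2,3 | 2,4 | 3,4 | 3,5 | 3,6 | 4,5 | 4,6 | 4,7 | 4,8 |
|---|---|---|---|---|---|---|---|---|---|---|
| $-E_{jl}$ | 0.42 | 0.09 | 0.21 | 0.05 | 0.06 | 0.14 | 0.03 | 0.03 | 0.04 | 0.11 |

Also $E_{11}>0.28$, $E_{22}>0.09$ and $E_{44}>0.02$.

For nonnegative $I$, discard the positive off-diagonal entries. Use $2I_1I_2\le\frac74I_1^2+\frac47I_2^2$, and $2I_jI_l\le I_j^2+I_l^2$ for all other pairs. In the resulting upper bound for $-I\cdot EI$, the coefficients of $I_1^2,\dots,I_4^2$ are at most $0.455$, $0.45$, $0.34$ and $0.45$.

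For $j\ge5$, every square bracket that occurs is at least $5.75$. The coefficient of $I_j^2$ is therefore at most

$$0.911\Big[\sum_{l=0}^{2j}\frac1{(2j+1)^2-(l+\frac12)^2}+\sum_{l\ge j/2}\frac1{(2l+1)^2-(j+\frac12)^2}\Big].$$

Partial fractions and comparison with integrals bound this by

$$0.911\Big[\frac{2+\ln(4j+2)+\ln((4j+5)/3)}{4j+2}+\frac4{4j+3}\Big].$$

This expression decreases in $j$ and is below $0.458$ at $j=5$. The first bound in Eq. (9) follows. ∎
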